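\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Min}{Min}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}

\title{First order rigidity of simple lattices in products of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every just-infinite uniform lattice in a product of trees (for example, each of the simple groups of Burger and Mozes) is bi-interpretable with the ring of integers. Any group commensurable to such a lattice is determined among finitely generated groups by one first order sentence, and its theory is undecidable.
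\end{abstract}

\maketitle

\section{Introduction}

We show that the simple groups of Burger and Mozes can be recognized, among all finitely generated groups, by a single first order sentence. The same holds for every just-infinite uniform lattice in a product of trees.

We begin with the terminology. A tree is \emph{thick} if it is locally finite and all its vertices have degree at least $3$. Throughout, $X=T_1\times\cdots\times T_n$ is a product of $n\geq 2$ thick trees. By a \emph{lattice} we mean a subgroup of $\Aut(T_1)\times\cdots\times\Aut(T_n)$ that acts properly and cocompactly on $X$. A group is \emph{just-infinite} if it is infinite and all its non-trivial normal subgroups have finite index.

The obvious lattices are direct products of free groups. Others are arithmetic, and come from rank one groups over non-archimedean local fields. Burger and Mozes \cite{BM} proved an analog of Margulis' normal subgroup theorem for products of trees and used it to construct lattices that are simple. These groups are finitely presented and torsion-free, and they have no non-trivial finite dimensional representations. Further simple lattices appear in \cite{Rat,Rad}, and criteria for a lattice to be just-infinite appear in \cite{BS,Cap}. Just-infinite lattices are abundant: in the random model of Lazarovich, Levcovitz and Margolis \cite{LLM}, a lattice is just-infinite with probability tending to $1$.

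Many rigidity theorems for higher rank arithmetic groups have been extended to these non-linear lattices. We are concerned with rigidity in the sense of logic.

\begin{definition}
A finitely generated group $\Gamma$ is \emph{first order rigid} if it is, up to isomorphism, the only finitely generated model of its first order theory. It is \emph{quasi-finitely axiomatizable} if it is the only finitely generated model of some sentence. It is \emph{prime} if it embeds elementarily in every model of its theory.
\end{definition}

Non-abelian free groups are elementarily equivalent \cite{Sel,KM}, so $F_2\times F_2$ and $F_2\times F_3$ are elementarily equivalent, and neither is first order rigid. On the other hand, Avni, Lubotzky and Meiri \cite{ALM} proved that irreducible non-uniform higher rank lattices in characteristic zero are first order rigid. Avni and Meiri \cite{AM} showed that the centerless ones, as well as certain uniform lattices of orthogonal type, are bi-interpretable with the ring $\Z$; see \cite{ST} for Chevalley groups. These proofs work inside an algebraic group, with unipotent elements or congruence subgroups. Thompson's simple group $T$ is also bi-interpretable with $\Z$ \cite{Las}, and here one has elements of small support. None of these tools is available in a Burger--Mozes group, and we know of no earlier result that decides whether such a group is first order rigid. Our main theorem does so.

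\begin{theorem}\label{thm:main}
Let $\Delta$ be a group that is abstractly commensurable to a just-infinite lattice in a product of trees. Then $\Delta$ is quasi-finitely axiomatizable, hence first order rigid. Moreover, $\Delta$ is prime and its first order theory is undecidable.
\end{theorem}

There is no assumption on the local actions, or on the closures of the projections to the factors. For the lattices themselves we prove more.

\begin{theorem}\label{thm:biint}
Every just-infinite lattice in a product of trees is bi-interpretable with the ring $\Z$. In particular, all its finitely generated subgroups are definable.
\end{theorem}

\begin{corollary}\label{cor:qi}
A finitely generated simple group that is quasi-isometric to a direct product of at least two non-abelian free groups of finite rank is bi-interpretable with $\Z$ and quasi-finitely axiomatizable.
\end{corollary}

Undecidability does not require a normal subgroup theorem.

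\begin{theorem}\label{thm:undecidable}
Let $\Gamma$ be a lattice that acts faithfully on each $T_i$. Assume that $\Gamma$ has finite abelianization, or that each $T_i$ has a vertex whose stabilizer is transitive on the adjacent edges. Then $\Gamma$ interprets the ring $\Z$, so its theory is undecidable.
\end{theorem}

\begin{remark}
Avni and Meiri \cite{AM} conjectured that irreducible higher rank arithmetic lattices are bi-interpretable with $\Z$. Together with the normal subgroup theorem \cite{Mar}, Theorem \ref{thm:biint} confirms this for centerless irreducible uniform lattices in products of rank one groups over non-archimedean local fields.
\end{remark}

\begin{remark}
We do not know whether all the groups in Theorem \ref{thm:undecidable} are first order rigid. Non-uniform lattices are not treated here.
\end{remark}

The proof has two geometric ingredients. First, the rank of a centralizer is a first order invariant, and it drops when an element has a bounded fixed set in one of the trees. This makes the vertex stabilizers definable. Second, a vertex stabilizer is large enough to bend the axis of a hyperbolic element independently at many places. Reading the bent axis in the coordinates given by a free subgroup, we can store an arbitrary finite sequence in one element of the lattice.

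Section \ref{sec:prelim} fixes the notation and collects some facts about lattices. Section \ref{sec:criterion} gives a criterion for bi-interpretability with $\Z$. In Section \ref{sec:stab} we define the vertex stabilizers, and in Section \ref{sec:code} we code sequences and deduce Theorems \ref{thm:biint} and \ref{thm:undecidable}. Theorem \ref{thm:main} and Corollary \ref{cor:qi} are proved in Section \ref{sec:comm}.

\section{Preliminaries}\label{sec:prelim}

Definable sets and interpretations may use parameters. An \emph{imaginary} is the quotient of a definable set by a definable equivalence relation. A family of sets is \emph{uniformly definable} if it is the family of fibers of a definable relation over a definable set of parameters. We refer to \cite[\S2]{AM} for bi-interpretability. We write $\N=\{0,1,2,\ldots\}$ and recall that $(\N,+,\cdot)$ is bi-interpretable with the ring $\Z$, and that computably enumerable relations on $\N$ are definable. A structure that interprets $\Z$, even with parameters, has an undecidable theory.

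\begin{theorem}[{Khelif \cite{Khe}, see \cite[Theorem 7.14]{Nie}}]\label{thm:Khelif}
If a finitely generated structure in a finite signature is bi-interpretable with $\Z$, then some sentence characterizes it up to isomorphism among the finitely generated structures in that signature.
\end{theorem}

We regard trees as metric spaces, so inversions are allowed. An automorphism $g$ of a tree either fixes a point or is hyperbolic. We denote by $\Min(g)$ its fixed set in the first case and its axis in the second. A \emph{half-tree} is a component of the complement of the midpoint of an edge. We use the following standard facts, see \cite{Ser,CM}.
\begin{enumerate}
\item[(T1)] If $gH\subsetneq H$ for a half-tree $H$, then $g$ is hyperbolic.
\item[(T2)] If $\Min(g)\cap\Min(h)=\emptyset$, then $gh$ is hyperbolic.
\item[(T3)] A finitely generated group without hyperbolic elements fixes a point.
\item[(T4)] In a thick tree, the convex hull of an orbit of a cocompact group is the whole tree, and every proper closed subtree lies in a half-tree.
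\end{enumerate}

\begin{lemma}\label{lem:half}
Let $L$ act properly and cocompactly on a thick tree. For any half-trees $H,H'$ there is $k\in L$ with $kH\subsetneq H'$.
\end{lemma}

\begin{proof}
The group $L$ is virtually free, so we may assume that it acts freely. The quotient is a finite connected graph with all degrees at least $3$. The non-backtracking random walk on its directed edges is doubly stochastic, so every state is recurrent. Hence reachability in a positive number of steps is an equivalence relation. Any two edges entering a vertex have a common successor, so all the directed edges at a vertex are equivalent. By connectedness there is only one class.

Let $e,e'$ be the directed edges that bound $H,H'$ and point into them. Lifting a non-backtracking path in the quotient, we get a geodesic with at least two edges that starts with $e'$ and ends with $ke$ for some $k\in L$. Then $kH\subsetneq H'$.
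\end{proof}

For the rest of this section $\Gamma$ is a lattice. Since $X$ is CAT(0), the group $\Gamma$ is finitely presented, has solvable word problem, and its finite subgroups have bounded order \cite[III.$\Gamma$.1]{BH}. For a set $E$ of vertices of the trees $T_i$, we denote the pointwise stabilizer of $E$ by $\Gamma_E$.

\begin{lemma}\label{lem:cocompact}
Let $E$ be a finite set of vertices of the trees $T_i$. Then $\Gamma_E$ acts properly and cocompactly on the product of those trees that $E$ does not meet. In particular, the conclusion of Lemma \ref{lem:half} holds for the action of $\Gamma$ on each $T_i$.
\end{lemma}

\begin{proof}
By local finiteness we may assume that $E$ has at most one vertex in each tree. The product in question is then a fiber of a projection of $X$, and $\Gamma_E$ is the stabilizer of that fiber. Two vertices of the fiber lie in the same $\Gamma$-orbit if and only if they lie in the same $\Gamma_E$-orbit.
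\end{proof}

The next lemma is a version for trees of a theorem of Abels, Margulis and Soifer \cite{AMS}.

\begin{lemma}\label{lem:AMS}
Let $J\subset\{1,\ldots,n\}$ and let $E$ be a finite set of vertices of the trees $T_i$, $i\notin J$. There is a finite set $K\subset\Gamma_E$ with the following property: for every $g\in\Gamma$ there is $k\in K$ such that $gk$ is hyperbolic on $T_j$ for all $j\in J$.
\end{lemma}

\begin{proof}
Choose an edge $e_l$ in each $T_l$, and let $H_l^+,H_l^-$ be the half-trees it bounds. For $j\in J$, let $L_j$ be the pointwise stabilizer of $E$ and of all $e_l$ with $l\neq j$. By Lemmas \ref{lem:half} and \ref{lem:cocompact}, for all signs $\alpha,\beta$ there is $k_j^{\alpha\beta}\in L_j$ that maps $H_j^\alpha$ properly into $H_j^\beta$. Let $K$ consist of the products $k=\prod_{j\in J}k_j^{\alpha_j\beta_j}$, taken in a fixed order. Since $L_l$ preserves $H_j^{\pm}$ for $l\neq j$, such a product satisfies $kH_j^{\alpha_j}\subsetneq H_j^{\beta_j}$ for all $j\in J$.

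Any two edges of a tree bound nested half-trees. So, given $g$, we can choose the signs such that $gH_j^{\beta_j}\subset H_j^{\alpha_j}$ for all $j\in J$. Then $gkH_j^{\alpha_j}\subsetneq H_j^{\alpha_j}$, and (T1) applies.
\end{proof}

\begin{definition}
A lattice $\Gamma$ is \emph{admissible} if, for every $i$, it acts faithfully on $T_i$ and contains an element whose fixed set in $T_i$ is non-empty and bounded.
\end{definition}

\begin{lemma}\label{lem:admissible}
The lattices in Theorem \ref{thm:undecidable} are admissible, and so is every just-infinite lattice.
\end{lemma}

\begin{proof}
Suppose that $\Gamma_v$ is transitive on the edges at a vertex $v$ of $T_i$. By Jordan's lemma on transitive permutation groups, some element of $\Gamma_v$ fixes none of these edges. Its fixed set is $\{v\}$.

Suppose that $\Gamma$ has finite abelianization. An inversion of $T_i$ fixes exactly one point, so we may assume that $\Gamma$ contains none. The fundamental group of the finite graph $\Gamma\backslash T_i$ is a quotient of $\Gamma$, so this graph is a tree. If $v$ lies above one of its leaves, then $\Gamma_v$ is transitive on the edges at $v$.

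Finally, let $\Gamma$ be just-infinite. The kernel of the action on $T_i$ has infinite index, so it is trivial. A cyclic group cannot act cocompactly on a thick tree, so $\Gamma\not\cong\Z$. Hence $\Gamma$ does not map onto $\Z$, and its abelianization is finite.
\end{proof}

\begin{lemma}\label{lem:finitefix}
Let $\Gamma$ be admissible and let $E$ be a finite non-empty set of vertices of $T_i$. Then $\Gamma_E$ fixes only finitely many vertices of $T_i$.
\end{lemma}

\begin{proof}
Let $y$ be a vertex of $Y=\prod_{j\neq i}T_j$ and let $L$ be its stabilizer. By Lemma \ref{lem:cocompact}, $L$ is cocompact on $T_i$, while $\Gamma_E$ is finitely generated and cocompact on $Y$. If the lemma fails, $\Gamma_E$ fixes distinct vertices $\gamma_1v,\gamma_2v,\ldots$ with $\gamma_m\in L$.

For $w\in\Gamma_E$, the element $\gamma_m^{-1}w\gamma_m$ fixes $v$ and moves $y$ by a distance that does not depend on $m$. By properness it takes only finitely many values. Applying this to the generators of $\Gamma_E$, we find $l\neq m$ such that $\gamma=\gamma_l\gamma_m^{-1}\neq1$ centralizes $\Gamma_E$. Since $\gamma$ fixes $y$, it fixes the orbit $\Gamma_Ey$ pointwise. By (T4), $\gamma$ acts trivially on $T_j$ for $j\neq i$, contrary to faithfulness.
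\end{proof}

\section{Definable sequences imply bi-interpretability}\label{sec:criterion}

In this section $\Gamma$ is an arbitrary group.

\begin{definition}
An element $a\in\Gamma$ of infinite order is a \emph{counter} if the set $\{a^k\mid k\in\N\}$ is definable and its finite subsets form a uniformly definable family. We then identify this set with $\N$. An imaginary $\Omega$ \emph{has definable sequences} if the graphs of all functions $\{0,\ldots,r\}\to\Omega$, for all $r\in\N$, form a uniformly definable family of subsets of $\N\times\Omega$.
\end{definition}

The following observation is classical, see \cite{Rob}.

\begin{lemma}\label{lem:mult}
If $a$ is a counter, then addition and multiplication on $\N$ are definable in $\Gamma$.
\end{lemma}

\begin{proof}
Addition is the group operation. For $k\geq1$, the number $l$ is divisible by $k$ if and only if $l$ lies in a finite set $S\subset\N$ in which every non-zero element has the form $j+k$ with $j\in S$. Thus the least common multiple $k^2+k$ of $k$ and $k+1$ is a definable function of $k$. Now use $2kl=(k+l)^2-k^2-l^2$.
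\end{proof}

\begin{theorem}\label{thm:criterion}
Let $\Gamma$ be a finitely generated group with solvable word problem. Assume that:
\begin{enumerate}
\item $\Gamma$ has a counter $a$.
\item $\Gamma$ acts definably and faithfully on an imaginary $\Omega$ that has definable sequences.
\end{enumerate}
Then $\Gamma$ is bi-interpretable with $\Z$, and its finitely generated subgroups are definable.
\end{theorem}

\begin{proof}
Fix a finite symmetric generating set $\{s_1,\ldots,s_d\}$ and a computable enumeration of the words in it. Write the $k$th word as $s_{\sigma(k,\ell(k)-1)}\cdots s_{\sigma(k,1)}s_{\sigma(k,0)}$, and let $\pi(k)\in\Gamma$ be its value. The functions $\ell$ and $\sigma$ are computable, so they are definable in $\Gamma$ by Lemma \ref{lem:mult}. Since the action is faithful, $g=\pi(k)$ if and only if for every $\omega\in\Omega$ there is a sequence $\omega_0,\ldots,\omega_{\ell(k)}$ with
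\[
\omega_0=\omega,\qquad \omega_{j+1}=s_{\sigma(k,j)}\,\omega_j\quad(0\leq j<\ell(k)),\qquad \omega_{\ell(k)}=g\omega.
\]
Hence the map $a^k\mapsto\pi(k)$ is definable in $\Gamma$.

The word problem is solvable, so $\pi$ gives an interpretation of $\Gamma$ in $\N$. The map $a^k\mapsto k$ gives an interpretation of $\N$ in $\Gamma$. One of the two compositions is the map $a^k\mapsto\pi(k)$, which we have just defined in $\Gamma$. The other is given by the relation $\pi(l)=a^k$ on $\N^2$, which is computable and hence definable in $\N$. So these interpretations form a bi-interpretation. Finally, a finitely generated subgroup is the image under $\pi$ of a computably enumerable set.
\end{proof}

\section{Vertex stabilizers are definable}\label{sec:stab}

We first detect the rank of a centralizer by means of $p$th powers. Powers in centers of centralizers are used in a similar way in \cite{ALM}. For the sake of Section \ref{sec:comm}, we allow the factors to be permuted.

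Let $\Delta$ be a group of automorphisms of $X$ that acts properly and cocompactly, and let $\Delta^0$ be the subgroup that does not permute the factors. Fix a prime $p$ that is larger than $n$ and than the order of every finite subgroup of $\Delta$. Let $\rho(g)$ be the first order formula
\begin{quote}
there are pairwise commuting $h_1,\ldots,h_n\in C(g)$ such that no product $h_1^{e_1}\cdots h_n^{e_n}$, with $0\leq e_i<p$ not all zero, is the $p$th power of an element of $C(g)$,
\end{quote}
where $C(g)$ is the centralizer of $g$ in $\Delta$.

\begin{lemma}\label{lem:rank}
Let $g\in\Delta$.
\begin{enumerate}
\item If $g\in\Delta^0$ is hyperbolic on every $T_i$, then $\rho(g)$ holds.
\item If $\rho(g)$ holds, then $g\in\Delta^0$, and the fixed set of $g$ in each $T_i$ is empty or unbounded.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\Phi$ be the product of the axes of $g$. The group $C^0=C(g)\cap\Delta^0$ acts on $\Phi$ by translations, and this gives a homomorphism $\tau:C^0\to\Z^n$ whose kernel has finite order $M<p$.

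We recall why $C^0$ is cocompact on $\Phi$. Write each vertex of $\Phi$ as $\delta x$, with $\delta\in\Delta^0$ and $x$ in a fixed finite set. The distance from $x$ to $\delta^{-1}g\delta x$ is the same for all these vertices, so the pair $(x,\delta^{-1}g\delta)$ takes finitely many values. Two vertices that give the same pair lie in the same $C^0$-orbit.

Thus $\tau(C^0)\cong\Z^n$. Choose $c_1,\ldots,c_n\in C^0$ that map to a basis of this group. Every conjugacy class of $C^0$ has at most $M$ elements, so the elements $h_i=c_i^{M!}$ are central in $C^0$. Suppose that $h_1^{e_1}\cdots h_n^{e_n}=z^p$ with $z\in C(g)$. Then $z^{n!}\in C^0$, and
\[
n!\,M!\sum_i e_i\tau(c_i)=p\,\tau(z^{n!}).
\]
Since $p$ does not divide $n!\,M!$, it divides every $e_i$.

(2) The abelian group generated by the $h_i$ has no $p$-torsion, and its quotient by the $p$th powers has order $p^n$. So it has rank $n$, and it contains a subgroup $H\cong\Z^n$ lying in $\Delta^0$. For each $i$, either $H$ contains an element that is hyperbolic on $T_i$ and acts on its axis by translations, or $H$ fixes a point of $T_i$ by (T3). Let $\tau_i:H\to\Z$ be the signed translation length in the first case, and zero in the second.

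The kernel of $(\tau_1,\ldots,\tau_n)$ fixes a point of $X$, so it is finite and hence trivial. The image therefore has finite index in $\Z^n$, and there is $h\in H$ whose translation lengths on the $T_i$ are positive and pairwise distinct. Since $g$ commutes with $h$, it does not permute the factors. Its fixed set in $T_i$ is $h$-invariant, so it is empty or unbounded.
\end{proof}

\begin{theorem}\label{thm:stab}
Let $\Gamma$ be an admissible lattice. The stabilizer of every vertex of every $T_i$ is definable in $\Gamma$.
\end{theorem}

\begin{proof}
We use the formula $\rho$ for $\Delta=\Gamma$. Let $v$ be a vertex of $T_i$. All the sets $\Min(\cdot)$ below are taken in $T_i$. Choose three edges at $v$, and let $H_1,H_2,H_3$ be the half-trees that they bound and that do not contain $v$. By admissibility, (T4) and Lemma \ref{lem:cocompact}, there are $g_1,g_2,g_3\in\Gamma$ such that $g_j$ has a non-empty bounded fixed set contained in $H_j$.

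Let $E$ be the set of vertices of a ball around $v$ that contains the $1$-neighborhoods of these three fixed sets. If $x,k\in\Gamma_E$, then $xg_jk$ agrees with $g_j$ on the $1$-neighborhood of $\Min(g_j)$. Since fixed sets are connected,
\begin{equation}\label{eq:min}
\Min(xg_jk)=\Min(g_j)\qquad\text{for all }x,k\in\Gamma_E.
\end{equation}
Let $K\subset\Gamma_E$ be given by Lemma \ref{lem:AMS} with $J=\{1,\ldots,n\}\smallsetminus\{i\}$. Consider the definable set
\[
Y=\{x\in\Gamma\mid \rho(xg_jk)\text{ fails for all }j\in\{1,2,3\}\text{ and all }k\in K\}.
\]
By \eqref{eq:min} and Lemma \ref{lem:rank}(2), $Y$ contains $\Gamma_E$.

Suppose that $xv\neq v$. Then $\Min(x)$ is either a line or a subtree that does not contain $v$, so it misses some $H_j$. By \eqref{eq:min} and (T2), the element $x\cdot g_jk$ is hyperbolic on $T_i$ for every $k\in K$. For some $k\in K$ it is also hyperbolic on all the other factors. By Lemma \ref{lem:rank}(1), $x\notin Y$.

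Thus $\Gamma_E\subset Y\subset\Gamma_v$. Since $\Gamma_E$ has finite index in $\Gamma_v$, the group $\Gamma_v$ is a finite union of translates of $Y$.
\end{proof}

The vertex set $V_i$ of $T_i$ is a finite disjoint union of coset spaces $\Gamma/\Gamma_v$. So $V_i$ is an imaginary, the action of $\Gamma$ on it is definable, and $\Gamma_E$ is definable for every finite $E$.

Call a family of finite subsets of a set \emph{cofinal} if every finite subset is contained in one of its members.

\begin{corollary}\label{cor:cofinal}
Let $\Gamma$ be an admissible lattice. Each of the sets $V_1,\ldots,V_n,\Gamma$ has a uniformly definable cofinal family of finite subsets.
\end{corollary}

\begin{proof}
Fix $v_i\in V_i$. For $x,y\in V_i$, let $I(x,y)$ be the set of vertices of $T_i$ fixed by $\Gamma_x\cap\Gamma_y$. It contains the vertices of the segment $[x,y]$, and it is finite by Lemma \ref{lem:finitefix}. Let $F(x,y)$ be the union of those $\Gamma$-translates of $I(x,y)$ that contain $v_i$. These sets are bounded, hence finite, and they are uniformly definable.

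Given two segments $\sigma$ and $\sigma'$, extend $\sigma$ by a last edge and $\sigma'$ by a first edge, and consider the half-trees into which these two edges point. By Lemma \ref{lem:cocompact}, some $k\in\Gamma$ maps the second half-tree properly into the first. Then $\sigma$ and $k\sigma'$ lie on one segment. By induction, for any $w_1,\ldots,w_r\in V_i$ there is a segment $[x,y]$ that contains a translate of each $[v_i,w_j]$. Then $F(x,y)$ contains all the $w_j$.

For $\Gamma$, take the sets $\{g\mid gv_i\in F_i\text{ for all }i\}$, where $F_i$ runs through the family just constructed in $V_i$. They are finite because the action on $X$ is proper.
\end{proof}

\section{Admissible lattices have definable sequences}\label{sec:code}

The aim of this section is the following theorem.

\begin{theorem}\label{thm:code}
Let $\Gamma$ be an admissible lattice. Then $\Gamma$ has a counter, and it acts definably and transitively on an infinite imaginary that has definable sequences.
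\end{theorem}

We fix such a $\Gamma$, and start with a free subgroup that will provide coordinates on $T_1$.

\begin{lemma}\label{lem:A}
There is a definable subgroup $A\leq\Gamma$ that acts freely and cocompactly on $T_1$. For all $a\in A$ and $w\in\Gamma$ we have $wa^mw^{-1}\in A$ whenever $m$ is sufficiently divisible.
\end{lemma}

\begin{proof}
Choose a vertex in each of $T_2,\ldots,T_n$, and let $L$ be their common stabilizer. Let $D$ be the set of vertices in the balls of radius $R$ around them, and put $A=\Gamma_D$. This is a definable normal subgroup of finite index in $L$. The group $L$ has finitely many orbits of vertices and of midpoints of edges in $T_1$, with finite stabilizers. Since $\Gamma$ is faithful on $T_2$, for large $R$ the group $A$ meets the stabilizers of orbit representatives trivially. Being normal in $L$, it acts freely on $T_1$.

An element $a\in A$ has finite orbits on $V_2,\ldots,V_n$, so some power of $a$ fixes $w^{-1}D$ pointwise. This gives the last assertion.
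\end{proof}

Fix $1\neq a\in A$ and a vertex $o$ on the axis of $a$ in $T_1$. Put $o_k=a^ko$ for $k\in\Z$. For $l\geq0$, let $S_l$ be the pointwise stabilizer of the segment $[o_{-l},o_0]$.

\begin{lemma}\label{lem:order}
None of the groups $S_l$ fixes $o_1$. The set $\{a^k\mid k\in\N\}$ is definable.
\end{lemma}

\begin{proof}
Suppose that $S_l$ fixes $o_1$. Conjugating by $a^j$, we see that the stabilizer of $[o_{j-l},o_j]$ fixes $o_{j+1}$. By induction $S_l$ fixes $o_j$ for all $j\geq0$, contrary to Lemma \ref{lem:finitefix}.

The group $A$ is free, so the centralizer of $a$ in $A$ is a definable infinite cyclic group. Its subgroup $\langle a\rangle$ is the set of $d$th powers for some $d$, so it is definable too. By the first assertion, $k\geq1$ if and only if $\Gamma_{o_0}\cap\Gamma_{o_k}$ fixes $o_1$.
\end{proof}

The orbits $S_l\,o_1$ are finite and decrease with $l$. Choose $\lambda$ such that $S_l\,o_1=S_\lambda\,o_1$ for all $l\geq\lambda$, and put $W=S_\lambda$. This choice is the first step of Willis' construction of tidy subgroups \cite{Wil}. The next lemma is a form of the identity $(WhW)^r=Wh^rW$ from that theory, see \cite{Mol}.

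\begin{lemma}\label{lem:concat}
Let $m\geq1$ and $w_0,\ldots,w_{r-1}\in W$. Put $h=a^m$ and $z_j=w_jhw_j^{-1}$. There is $y\in\Gamma$ such that
\[
yh^j\in z_0\cdots z_{j-1}W\qquad\text{for all }0\leq j\leq r.
\]
\end{lemma}

\begin{proof}
We first show, by induction on $k\geq 0$, that
\begin{equation}\label{eq:orbit}
S_l\,o_k=Wo_k\qquad\text{for all }l\geq\lambda.
\end{equation}
The case $k=0$ is trivial. Let $w\in W$, and choose $s\in S_l$ with $so_k=wo_k$. Then $s^{-1}w$ fixes $[o_{-\lambda},o_k]$, so it lies in $a^kWa^{-k}$. Hence
\[
s^{-1}w\,o_{k+1}\in a^kWo_1=a^kS_{l+k}\,o_1=(a^kS_{l+k}a^{-k})\,o_{k+1}.
\]
The group $a^kS_{l+k}a^{-k}$ fixes $[o_{-l},o_k]$, so it is contained in $S_l$. Thus $wo_{k+1}\in S_l\,o_{k+1}$, which proves \eqref{eq:orbit}.

Now we use induction on $r$, starting with $y=1$ for $r=0$. Suppose that $y$ works for $w_0,\ldots,w_{r-1}$, and write $yh^r=z_0\cdots z_{r-1}w$ with $w\in W$. Given $w_r\in W$, use \eqref{eq:orbit} to choose $s\in S_{\lambda+rm}$ with $so_m=w^{-1}w_ro_m$. Put $y'=yh^rsh^{-r}$.

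For $0\leq j\leq r$, the element $h^{r-j}sh^{j-r}$ fixes $[o_{-\lambda-jm},o_{(r-j)m}]$, so it lies in $W$. Hence $y'h^j\in yh^jW=z_0\cdots z_{j-1}W$. The element $t=w_r^{-1}ws$ fixes $[o_{-\lambda},o_m]$, so $h^{-1}th\in W$. Therefore
\[
y'h^{r+1}=z_0\cdots z_{r-1}\,wsh=z_0\cdots z_{r-1}\,w_rh\,(h^{-1}th)\in z_0\cdots z_{r-1}z_rW.\qedhere
\]
\end{proof}

For $y\in\Gamma$ and $k\in\N$, let $x(y,k)$ be the element of $A$ that sends $o$ to $yo_k$, if there is one. It is unique because $A$ acts freely, and it is a definable partial function of $y$ and $a^k$. Put
\[
\beta(y,m,j)=x(y,jm)^{-1}\,x(y,(j+1)m).
\]
If the elements $z_j$ in Lemma \ref{lem:concat} lie in $A$, then $x(y,jm)=z_0\cdots z_{j-1}$, because $W$ fixes $o$. So they can be read off from $y$:
\begin{equation}\label{eq:read}
\beta(y,m,j)=z_j\qquad\text{for all }0\leq j<r.
\end{equation}

\begin{corollary}\label{cor:counter}
The element $a$ is a counter.
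\end{corollary}

\begin{proof}
By Lemma \ref{lem:order} there is $w\in W$ that moves $o_1$. Fix $m\geq1$ such that $z=wa^mw^{-1}$ lies in $A$. Since $w$ fixes $o$ and moves $o_1$, it moves $o_m$. Hence $zo=wo_m\neq o_m$, and $z\neq a^m$.

As $m$ is fixed, the finite sets
\[
\{j\in\N\mid j<r\text{ and }\beta(y,m,j)=z\},\qquad y\in\Gamma,\ r\in\N,
\]
are uniformly definable. Given a finite $S\subset\N$ and $r$ larger than its elements, apply Lemma \ref{lem:concat} with $w_j=w$ for $j\in S$ and $w_j=1$ otherwise. By \eqref{eq:read}, $S$ is one of these sets.
\end{proof}

By Lemma \ref{lem:mult}, $\beta$ is now a definable function of all three variables. It remains to find an infinite $\Gamma$-set whose points can be stored in the elements $z_j$.

\begin{definition}
For $s,t\in\Gamma$, write $s\sim t$ if there is a finite set $E\subset V_1$ such that, for all $v\in\Gamma_E$ and all $k\in\N$, the element $v$ fixes $so_k$ if and only if it fixes $to_k$.
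\end{definition}

The set $E$ can always be enlarged. It follows that $\sim$ is an equivalence relation and, by Corollary \ref{cor:cofinal}, that it is definable. It is also invariant under left multiplication. So $\Omega=\Gamma/\!\sim$ is an imaginary on which $\Gamma$ acts definably and transitively. We denote the class of $s$ by $[s]$.

\begin{lemma}\label{lem:infinite}
The set $\Omega$ is infinite.
\end{lemma}

\begin{proof}
By invariance it is enough to show that $1\not\sim a^m$ for $m\geq1$. Otherwise there is a finite set $E$ containing $o$ such that every element of $\Gamma_E$ that fixes $o_k$, $k\geq0$, also fixes $o_{k+m}$. Then $\Gamma_E$ fixes $o_0,o_m,o_{2m},\ldots$, contrary to Lemma \ref{lem:finitefix}.
\end{proof}

For $u,s\in\Gamma$ we write $u_s=s^{-1}us$.

\begin{lemma}\label{lem:separate}
For every finite $F\subset\Gamma$ there are $u\in\Gamma$ and $m\geq1$ such that, for all $s,t\in F$:
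\begin{enumerate}
\item $u_s\in W$ and $u_sa^mu_s^{-1}\in A$.
\item If $u_sa^mu_s^{-1}=u_ta^mu_t^{-1}$, then $s\sim t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $U=\bigcap_{s\in F}sWs^{-1}$. This is the pointwise stabilizer of a finite set $E_0\subset V_1$. Give $U$ the topology whose basic open sets are the cosets $u\Gamma_E$, for finite sets $E_0\subset E\subset V_1$. For $s,t\in F$ with $s\not\sim t$, consider the open set
\[
O_{s,t}=\{u\in U\mid u_so_k\neq u_to_k\text{ for some }k\in\N\}.
\]

We claim that it is dense. Suppose that it misses a basic open set $u\Gamma_E$. Then $u_sv_so_k=u_tv_to_k$ for all $v\in\Gamma_E$ and $k\in\N$, and in particular $u_so_k=u_to_k$. Therefore
\[
v_so_k=o_k\iff u_sv_so_k=u_so_k\iff u_tv_to_k=u_to_k\iff v_to_k=o_k.
\]
In other words, $v$ fixes $so_k$ if and only if it fixes $to_k$. This contradicts $s\not\sim t$.

A finite intersection of dense open sets is non-empty, so some $u\in U$ lies in all the sets $O_{s,t}$. The elements $u_s$ and $u_t$ fix $o$, so if they disagree at $o_k$ they disagree at $o_m$ for all $m\geq k$. By Lemma \ref{lem:A}, we can choose $m$ such that (1) holds and $u_so_m\neq u_to_m$ whenever $s\not\sim t$. Since $u_sa^mu_s^{-1}$ sends $o$ to $u_so_m$, we get (2).
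\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:code}]
By Corollary \ref{cor:counter} and Lemma \ref{lem:infinite}, we only need to show that $\Omega$ has definable sequences. Let $F$ run through the family of finite subsets of $\Gamma$ given by Corollary \ref{cor:cofinal}, and let $u,y\in\Gamma$ and $m,r\in\N$. The sets
\[
R(F,u,y,m,r)=\{(j,[s])\mid 0\leq j\leq r,\ s\in F,\ \beta(y,m,j)=u_sa^mu_s^{-1}\}
\]
form a uniformly definable family of subsets of $\N\times\Omega$. Being the graph of a function on $\{0,\ldots,r\}$ is a first order condition on the parameters. So it suffices to show that every such graph belongs to the family.

Let $s_0,\ldots,s_r\in\Gamma$. Choose $F$ containing them, and choose $u$ and $m$ as in Lemma \ref{lem:separate}. Apply Lemma \ref{lem:concat} to the elements $w_j=u_{s_j}$, $0\leq j\leq r$. By \eqref{eq:read}, the resulting $y$ satisfies $\beta(y,m,j)=u_{s_j}a^mu_{s_j}^{-1}$ for $0\leq j\leq r$. By Lemma \ref{lem:separate}(2), the set $R(F,u,y,m,r)$ is the graph of $j\mapsto[s_j]$.
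\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:biint} and \ref{thm:undecidable}]
In both theorems the lattice is admissible by Lemma \ref{lem:admissible}. Theorem \ref{thm:undecidable} follows from Corollary \ref{cor:counter} and Lemma \ref{lem:mult}. The action on $\Omega$ is transitive and $\Omega$ is infinite, so the kernel has infinite index. If $\Gamma$ is just-infinite, the action is therefore faithful, and Theorem \ref{thm:criterion} gives Theorem \ref{thm:biint}.
\end{proof}

\section{Commensurable groups are first order rigid}\label{sec:comm}

First order rigidity need not pass to finite extensions or to finite index subgroups \cite{ALM}, so Theorem \ref{thm:main} requires a further argument. We use the quasi-isometric rigidity of products of trees, which builds on \cite{MSW}.

\begin{theorem}[\cite{Ahl}, see also \cite{KL}]\label{thm:Ahlin}
A finitely generated group that is quasi-isometric to a product of $n$ thick trees acts properly and cocompactly on a product of $n$ thick trees, possibly permuting the factors.
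\end{theorem}

The theorem is usually stated for bushy trees of bounded valence. One obtains thick trees by passing to minimal invariant subtrees and erasing the vertices of degree $2$.

\begin{lemma}\label{lem:hji}
A lattice has no non-trivial finite normal subgroup. A lattice that is abstractly commensurable to a just-infinite lattice is just-infinite.
\end{lemma}

\begin{proof}
The fixed set in $T_i$ of a finite normal subgroup is a non-empty invariant subtree, so it is all of $T_i$ by (T4). This proves the first assertion. Consequently, a non-trivial normal subgroup of a lattice meets every finite index subgroup non-trivially, and a lattice with a just-infinite subgroup of finite index is just-infinite.

It remains to show that a finite index subgroup $\Gamma_1$ of a just-infinite lattice $\Gamma$ is just-infinite. By the above we may assume that $\Gamma_1$ is normal in $\Gamma$. We claim that any two non-trivial normal subgroups $M,N$ of $\Gamma_1$ intersect non-trivially. If not, they commute. Take $1\neq g\in M$. Since $\Gamma$ is faithful on $T_1$, the subtree $\Min(g)\subset T_1$ is proper. By (T4) and Lemma \ref{lem:cocompact}, some conjugate $g'\in M$ of $g$ has $\Min(g')\cap\Min(g)=\emptyset$. The group $N$ preserves both subtrees, so it fixes the shortest segment between them. Its fixed set is $\Gamma_1$-invariant, so it is all of $T_1$. Thus $N=1$, a contradiction.

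Now let $N$ be a non-trivial normal subgroup of $\Gamma_1$. It has finitely many $\Gamma$-conjugates, and by the claim their intersection is non-trivial. This intersection is normal in $\Gamma$, so it has finite index.
\end{proof}

\begin{proposition}\label{prop:permute}
Let $\Delta$ be a group of automorphisms of $X$ that acts properly and cocompactly. If the lattice $\Delta^0$ is just-infinite, then $\Delta$ is bi-interpretable with $\Z$.
\end{proposition}

\begin{proof}
Let $K\subset\Delta^0$ be given by Lemma \ref{lem:AMS} with $J=\{1,\ldots,n\}$ and $E=\emptyset$. By Lemma \ref{lem:rank}, an element $g\in\Delta$ lies in $\Delta^0$ if and only if $\rho(gk)$ holds in $\Delta$ for some $k\in K$. So $\Delta^0$ is definable in $\Delta$, and the counter and the faithful $\Delta^0$-set $\Omega$ of Section \ref{sec:code} are available in $\Delta$.

The induced $\Delta$-set $\Delta\times_{\Delta^0}\Omega$ is an imaginary on which $\Delta$ acts definably and faithfully. A choice of coset representatives identifies it definably with $\{1,\ldots,d\}\times\Omega$, where $d=[\Delta:\Delta^0]$. Sequences in $\{1,\ldots,d\}$ are coded by natural numbers, so this imaginary has definable sequences. Now apply Theorem \ref{thm:criterion}.
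\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:Ahlin}, $\Delta$ acts properly and cocompactly on a product of at least two thick trees. Let $N$ be the finite kernel of this action and put $\bar\Delta=\Delta/N$. A finite index subgroup of $\Delta$ that is isomorphic to a lattice meets $N$ trivially, by Lemma \ref{lem:hji}. So the lattice $\bar\Delta^0$ is abstractly commensurable to a just-infinite lattice, and the same lemma shows that it is just-infinite. By Proposition \ref{prop:permute}, $\bar\Delta$ is bi-interpretable with $\Z$. Since $\Delta$ interprets $\bar\Delta$, its theory is undecidable.

Choose a finite presentation of $\Delta$ on a tuple $\vec d$ whose first $q=|N|$ entries list the elements of $N$. Apply Theorem \ref{thm:Khelif} to $\bar\Delta$, with constants for the images of the $d_i$. We get a formula $\phi(\vec x)$ such that a tuple $\vec t$ in a finitely generated group $\Lambda$ satisfies $\phi$ if and only if $d_iN\mapsto t_i$ extends to an isomorphism $\bar\Delta\to\Lambda$. Let $\psi(\vec x)$ be the formula saying that:
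\begin{enumerate}
\item $\vec x$ satisfies the defining relations of $\Delta$.
\item $x_1,\ldots,x_q$ are distinct and form a normal subgroup.
\item The image of $\vec x$ in the quotient by this subgroup satisfies $\phi$.
\end{enumerate}
Then $\psi(\vec d)$ holds in $\Delta$.

Suppose that $\psi(\vec t)$ holds in a finitely generated group $\Lambda$. By (1), $d_i\mapsto t_i$ extends to a homomorphism $f:\Delta\to\Lambda$. By (2), $f$ maps $N$ isomorphically onto a normal subgroup of $\Lambda$. By (3), it induces an isomorphism $\Delta/N\to\Lambda/f(N)$. So $f$ is an isomorphism.

Therefore the sentence $\exists\vec x\,\psi(\vec x)$ characterizes $\Delta$ among finitely generated groups. Taking $\Lambda=\Delta$, we see that $\psi$ defines the $\Aut(\Delta)$-orbit of the generating tuple $\vec d$. A finitely generated group in which the orbit of a generating tuple is definable without parameters is prime \cite{OS}.
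\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:qi}]
By Theorem \ref{thm:Ahlin}, the group acts properly and cocompactly on a product of at least two thick trees. Being infinite and simple, it acts faithfully and does not permute the factors. So it is a just-infinite lattice, and Theorems \ref{thm:main} and \ref{thm:biint} apply.
\end{proof}

\end{document}
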